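\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\allowdisplaybreaks

\begin{document}
\title{How much does parameter expansion help?\\ Sharp convergence rates for the Haar PX-DA algorithm in Bayesian probit regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Haar PX-DA algorithm adds one cheap rescaling step to the Albert--Chib sampler for probit regression. It is never slower, and in practice it is sometimes far faster, but existing theory does not say by how much. We determine the gain for flat and centered normal priors. First, for every data set with a proper posterior, the spectrum of the Haar PX-DA chain is given, up to universal constants, by that of a diffusion on hyperbolic space. Second, its mixing time from a warm start is given by an explicit formula in the posterior mean and covariance, up to universal constants and one logarithm that cannot be removed. Third, for Gaussian covariates, signal strength $\gamma\ge1$, a flat or weak prior and $n\ge Cp\gamma$, the inverse spectral gap has exact order $\gamma^3$ for the Albert--Chib chain and $\gamma$ for the Haar PX-DA chain, whatever the dimension. In this setting the Haar PX-DA chain mixes from an explicit cold start in $O(\gamma\log^2n)$ iterations. For rare events and for separable data, the gain is at most logarithmic.
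\end{abstract}

\section{Introduction}\label{intro}

Consider independent binary responses with $P(y_i=1\mid\beta)=\Phi(x_i^T\beta)$, $i=1,\dots,n$, and let $X\neq0$ be the $n\times p$ matrix with rows $x_i^T$. We take a prior density proportional to $\exp(-\beta^TQ\beta/2)$ with $Q$ positive semi-definite, so that $Q=0$ is the flat prior. The only standing assumption is that the posterior $\pi$ is proper.

Put $S=X^TX+Q$, which is then invertible, and $\theta=S^{1/2}\beta$. Let $w_i=(2y_i-1)x_i$, and let $W$ have rows $w_i^TS^{-1/2}$, so that $\|W\|\le1$. After a change of signs, the latent variables of Albert and Chib \cite{AC} have the joint posterior density
\begin{equation}\label{joint}
\pi(\theta,z)\propto\exp\left(-\tfrac12|\theta|^2+z^TW\theta-\tfrac12|z|^2\right),\qquad z\in(0,\infty)^n .
\end{equation}
With $M=(I-WW^T)^{1/2}$, one iteration of the Haar PX-DA algorithm (Liu and Wu \cite{LW}; Meng and van Dyk \cite{MvD}; Hobert and Marchev \cite{HM}) reads as follows.

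\medskip\hrule
\begin{enumerate}
\item[(i)] Draw $z$ from $N(W\theta,I)$ truncated to $(0,\infty)^n$.
\item[(ii)] Draw $r\sim\chi_n$ and replace $z$ by $rz/|Mz|$.
\item[(iii)] Draw the new $\theta$ from $N(W^Tz,I)$.
\end{enumerate}
\hrule\medskip

\noindent Omitting step (ii) gives the data augmentation algorithm of Albert and Chib (AC-DA).

Step (ii) cannot increase the operator norm or any asymptotic variance \cite{HM}. Roy and Hobert \cite{RH} and Chakraborty and Khare \cite{CK} proved geometric ergodicity for flat and for proper priors, respectively. The latter authors also gave conditions for the trace-class property, under which step (ii) strictly lowers at least one eigenvalue (Khare and Hobert \cite{KH}). None of these results measures the improvement. In experiments it ranges from enormous to barely visible, even on a single data set \cite{vDM,RH,CK}.

We give three quantitative answers. Theorem~\ref{thm1} shows that step (ii) replaces the Euclidean energy $|\nabla h|^2$, which governs the AC-DA chain, by $|\nabla h|^2+(\theta\cdot\nabla h)^2/n$. It follows that the gain is at most of order $1+\bar\beta^TS\bar\beta/n$, where $\bar\beta$ is the posterior mean. Theorem~\ref{thm2} expresses the mixing time of the Haar PX-DA chain through the first two posterior moments, for all $X$, $y$, $Q$, $n$ and $p$. The formula contains a term that a Gaussian approximation of the chain does not predict, and this term can dominate by a factor of order $p$. Theorem~\ref{thm3} shows that for Gaussian covariates the largest possible gain is attained: the number of iterations drops to its cube root.

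Earlier quantitative work concerns the AC-DA chain. Qin and Hobert \cite{QH1,QH2} bound its rate when one of $n,p$ grows, and in some structured settings where both grow. Lee and Zhang \cite{LZ} and Ascolani and Zanella \cite{AZ} bound its mixing time for proper priors, uniformly in $y$. The bound in \cite{AZ} is $2+\lmax(XQ^{-1}X^T)$ times a logarithm. It is infinite for the flat prior, and at least of order $\gamma^3$ for every prior in Theorem~\ref{thm3}. Johndrow et al.\ \cite{JSPD} prove slow mixing for rare events. For parameter expansion, van Dyk and Meng \cite{vDM} use the rate of the associated EM algorithm as a proxy, and Kamatani \cite{Kam} gives qualitative large-sample results for ordinal models. We know of no earlier result that determines the order of the mixing time of the Haar PX-DA chain in the settings above.

Sections~\ref{spec}, \ref{mix} and \ref{gauss} contain the three theorems, and Section~\ref{ill} works out four examples. Appendix~\ref{app} states the known facts (F1)--(F5) that we use and proves two low-dimensional estimates. One of these facts is the recently proved Kannan--Lov\'asz--Simonovits (KLS) conjecture. Theorems~\ref{thm1} and \ref{thm3} do not depend on it.

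\section{Spectrum of the Haar PX-DA chain}\label{spec}

We first fix notation. The letters $c,C$ denote positive universal constants that may change from line to line, and $\|\cdot\|_k$ is an $L^k$ norm. Expectations refer to \eqref{joint} unless stated otherwise. Note that $\theta$ and $z$ are log-concave.

The component of $\theta$ in $\ker W$ is standard normal, independent of everything else, and redrawn at every iteration. Discarding it changes neither the nonzero spectrum nor any total variation distance after the first iteration. We may therefore assume that $p=\operatorname{rank}X\le n$.

The density of $z$ is proportional to $e^{-|Mz|^2/2}$ on a cone. Hence $r=|Mz|$ is $\chi_n$ distributed and independent of the direction $\omega=z/r$, and
\begin{equation}\label{rep}
\theta=rW^T\omega+g,\qquad g\sim N(0,I),\qquad r,\omega,g\text{ independent}.
\end{equation}
Thus the Haar PX-DA algorithm is the two-block Gibbs sampler for $(\theta,\omega)$. Its Markov operator on $L_0^2(\pi)$ is $\Kt=TT^*$, where $Tf=E(f(\omega)\mid\theta)$. Let $K$ be the AC-DA operator.

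For $P\in\{K,\Kt\}$ we use three measures of efficiency. The relaxation time is $\trel(P)=1/(1-\|P\|)$. The mixing time $\tmix(P)$ is the least $j$ such that $\|\nu P^j-\pi\|_{TV}\le\delta_0$ whenever $d\nu/d\pi\le2$, where $\delta_0$ is a sufficiently small universal constant. Clearly $\tmix\le C\trel$. Finally, $\sigma_f^2(P)$ is the asymptotic variance in the Markov chain CLT for $f$, and $\sigma^2(P)=\sup_{|f|\le1}\sigma^2_f(P)$.

Lower bounds will come from the implication
\begin{equation}\label{slow}
|h|\le1,\quad\var h\ge c,\quad\langle h,(I-P)h\rangle\le C/t\quad\Longrightarrow\quad\tmix(P),\ \sigma^2(P)\ge ct .
\end{equation}
To see this, let $f=(h-Eh)/2$. Then $\langle f,P^jf\rangle\ge\|f\|_2^2-j\langle f,(I-P)f\rangle\ge c$ for $j\le ct$. These numbers are the autocovariances of $f$, all of which are nonnegative. They are also the means of $f$ for the chain started from $(1+f)\pi$.

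For locally Lipschitz $h$, define
\[
\Gamma(h)=|\nabla h|^2+\frac{(\theta\cdot\nabla h)^2}{n},\qquad\cE(h)=E\,\Gamma(h).
\]
Here $\Gamma$ is the squared gradient for the metric $(I+\theta\theta^T/n)^{-1}$, which makes $\R^p$ a hyperbolic space of curvature $-1/n$. Let
\[
\widetilde\lambda_j=\sup_H\min_{h\in H\setminus0}\frac{\langle h,\Kt h\rangle}{\|h\|_2^2},\qquad
\alpha_j=\inf_H\sup_{h\in H\setminus0}\frac{\cE(h)}{\|h\|_2^2},
\]
where $H$ runs over $j$-dimensional subspaces of $L^2_0(\pi)$, consisting of locally Lipschitz functions in the second case. Then $\widetilde\lambda_1=\|\Kt\|$, and the $\widetilde\lambda_j$ are the ordered eigenvalues whenever $\Kt$ is compact.

\begin{theorem}\label{thm1}
For all $X,y,Q$ with a proper posterior and all $j\ge1$,
\[
\frac{\alpha_j}{5+\alpha_j}\le1-\widetilde\lambda_j\le37\alpha_j .
\]
In particular, $1/(37\alpha_1)\le\trel(\Kt)\le1+5/\alpha_1$.
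\end{theorem}

\begin{proof}
\emph{Step 1: the lower bound.} Let $f=f(\omega)$ be square integrable and $h=Tf$. We claim that
\begin{equation}\label{smooth}
\Gamma(h)\le5\var(f\mid\theta),\qquad\text{and hence}\qquad\cE(Tf)\le5\left(\|f\|_2^2-\|Tf\|_2^2\right).
\end{equation}
Put $\eta=W\theta$ and $e=z-\eta$. The laws of $z$ given $\theta$ form an exponential family, so $h$ is smooth and $\nabla h=W^T\cov(z,f\mid\theta)$. Given $\theta$, the $z_i$ are independent truncated normals with variances at most one. Therefore $|\nabla h|^2\le\var(f\mid\theta)$.

Given $\theta$ and $u=z/|z|$, the length $\rho=|z|$ has density proportional to $\rho^{n-1}e^{-|\rho u-\eta|^2/2}$. Integrating the derivative of $\rho^ne^{-|\rho u-\eta|^2/2}$ over $(0,\infty)$ gives $E(z\cdot e\mid\theta,\omega)=n$. So $f$ is conditionally uncorrelated with $z\cdot e=\eta\cdot e+|e|^2$, and
\begin{equation}\label{radial}
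\theta\cdot\nabla h=\cov(\eta\cdot e,f\mid\theta)=-\cov(|e|^2,f\mid\theta).
\end{equation}
Up to an additive constant, $|e|^2/2$ is the negative log-density of $z$ given $\theta$. Hence $\var(|e|^2\mid\theta)\le4n$ by (F3), and $(\theta\cdot\nabla h)^2\le4n\var(f\mid\theta)$. This proves \eqref{smooth}.

Now suppose that $\langle h,\Kt h\rangle\ge a\|h\|_2^2$ on a $j$-dimensional space $H$, with $a>0$. For $h\in H$ and $f=T^*h$ we have $\|f\|_2^2=\langle h,Tf\rangle\le a^{-1/2}\|f\|_2\|Tf\|_2$, so $\|f\|_2^2\le\|Tf\|_2^2/a$. Applying \eqref{smooth} on the $j$-dimensional space $\Kt H$ gives $\alpha_j\le5(1/a-1)$. Thus $\widetilde\lambda_j\le5/(5+\alpha_j)$.

\emph{Step 2: the upper bound.} It suffices to show that
\begin{equation}\label{form}
\langle h,(I-\Kt)h\rangle=E\var(h\mid\omega)\le37\,\cE(h).
\end{equation}
By truncation we may take $h$ Lipschitz with compact support. Fix $\omega$ in \eqref{rep} and let $\bar h(r)=E_gh(\theta)$. The variable $\log r$ is log-concave with variance $\psi'(n/2)/4\le3/(2n)$, where $\psi$ is the digamma function. The Gaussian Poincar\'e inequality and (F2) give
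\[
\var(h\mid\omega)\le E(|\nabla h|^2\mid\omega)+\frac{18}{n}E_r\,(r\bar h'(r))^2 .
\]
Since $r\bar h'(r)=E_g[(\theta-g)\cdot\nabla h]$, we have $(r\bar h')^2\le2E_g(\theta\cdot\nabla h)^2+2pE_g|\nabla h|^2$. As $p\le n$, \eqref{form} follows.
\end{proof}

Let $\mu$ and $\Sigma$ be the posterior mean and covariance of $\theta$, and put $R^2=n+|\mu|^2$. The $z_i$ are positive and log-concave, so $E|z|^2\le2|Ez|^2$ by (F1). Also $|Ez|^2=|\mu|^2+|MEz|^2\le R^2$. Therefore
\begin{equation}\label{second}
E|\theta|^2=p+E|z|^2-n\le2R^2 .
\end{equation}

\begin{cor}\label{cor1}
We have $\tmix(K)\ge c\lmax(\Sigma)$ and $\tmix(\Kt)\ge cn\lmax(\Sigma)/R^2$. Moreover $\trel(K)\le C\lmax(\Sigma)$, so that
\[
\trel(K)/\trel(\Kt)\le C\left(1+|\mu|^2/n\right).
\]
\end{cor}

\begin{proof}
Let $\clip$ denote truncation to $[-1,1]$, let $u$ be a top unit eigenvector of $\Sigma$, and put $h=\clip(u\cdot(\theta-\mu)/\lmax(\Sigma)^{1/2})$. Then $\var h\ge c$ by (F1). Also $E\var(h\mid z)\le1/\lmax(\Sigma)$, and $\cE(h)\le3R^2/(n\lmax(\Sigma))$ by \eqref{second}. Now \eqref{slow} and \eqref{form} give the two lower bounds.

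The inequality $|\nabla E(f\mid\theta)|^2\le\var(f\mid\theta)$ holds for all $f=f(z)$. So the argument of Step 1 gives
\begin{equation}\label{prox}
\trel(K)\le1+\sup_h\frac{\var h}{E|\nabla h|^2}.
\end{equation}
The upper bound follows from (F4) and $\Sigma\succeq I$.
\end{proof}

\begin{remark}
The statements about $K$ alone combine known ideas. Linear test functions go back to Liu, Wong and Kong \cite{LWK}, and \eqref{prox} is of the type proved for the proximal sampler by Chen et al.\ \cite{CCSW}.
\end{remark}

\begin{remark}
Step 1 uses only the law of $z$ given $\theta$. Hence $\trel(\Kt)\le1+5/\alpha_1$ also holds for the normal priors with nonzero mean considered in \cite{CK}. Our two-sided results are for centered priors.
\end{remark}

\section{Mixing time for the Haar PX-DA chain}\label{mix}

For the AC-DA chain, the relevant summary of the posterior is $\lmax(\Sigma)$. We now find its counterpart. Let $G=(I+\mu\mu^T/n)^{-1}=I-\mu\mu^T/R^2$, and define
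\[
\lambda=\lmax(G\Sigma),\qquad\Lambda=\operatorname{trace}(G\Sigma),\qquad\varepsilon^2=\frac{\mu^T\Sigma\mu}{R^4},\qquad\boxed{\tau=\lambda+\varepsilon^2\Lambda .}
\]
The first term discounts the variance in the direction of the posterior mean. The second couples the relative uncertainty $\varepsilon$ about the overall scale with the total remaining variance.

\begin{theorem}\label{thm2}
For all $X,y,Q$ with a proper posterior, both $\tmix(\Kt)$ and $\sigma^2(\Kt)$ lie between
\[
\frac{c\,\tau}{\log(e+\tau/n)}\qquad\text{and}\qquad C\tau .
\]
Moreover, $\sigma_f^2(\Kt)\le C\tau\|f-Ef\|_4^2$ for all $f\in L^4(\pi)$. If $d\nu/d\pi\le B$ and $0<\delta<1$, then $\|\nu\Kt^j-\pi\|_{TV}\le\delta$ for all $j\ge C\tau\log^8(eB/\delta)$.
\end{theorem}

\begin{proof}
\emph{Step 1: projective coordinates.} Let $\Theta=(\sqrt n,\theta)\in\R^{p+1}$, so that $|E\Theta|=R$. Write
\[
\Theta=s\,E\Theta+U,\qquad s=(n+\mu\cdot\theta)/R^2,\qquad U\perp E\Theta .
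\]
Then $Es=1$, $\var s=\varepsilon^2$, $EU=0$, $\lmax(\cov U)=\lambda$ and $E|U|^2=\Lambda$. If $h$ is extended to a function $H$ of $\Theta$ that is homogeneous of degree zero, then
\begin{equation}\label{homog}
\nabla H=(-\theta\cdot\nabla h/\sqrt n,\ \nabla h),\qquad\nabla H\perp\Theta,\qquad|\nabla H|^2=\Gamma(h).
\end{equation}
By \eqref{rep}, $\Sigma\succeq I+\mu\mu^T\var(r)/(Er)^2\succeq cG^{-1}$, so $\lambda\ge c$. Together with \eqref{second}, this gives
\begin{equation}\label{sizes}
\varepsilon^2\le2,\qquad c\le\tau\le3\Lambda\le6R^2 .
\end{equation}
Finally, $s$ is almost nonnegative. Indeed $0\le z\cdot Ez\le\mu\cdot W^Tz+r\sqrt n$, and hence $R^2s\ge\sqrt n(\sqrt n-r)+\mu\cdot g$. Gaussian concentration yields
\begin{equation}\label{neg}
\|(Rs)_-\|_k\le C\sqrt k,\qquad k\ge1 .
\end{equation}

\emph{Step 2: a functional inequality.} Let $k\ge2$ and $1/q=1/2+1/k$. We show that every bounded smooth $h$ with $Eh=0$ satisfies
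\begin{equation}\label{nash}
\|h\|_q\le Ck^{7/2}\sqrt{\tau\,\cE(h)} .
\end{equation}
Apply the needle decomposition (F5) to $h$, for the Euclidean norm $|\Sigma^{-1/2}\cdot|$, with guiding function $u$. Needles that are single points can be ignored, as $h$ vanishes there. On any other needle $I$, write $\theta=E_I\theta+tv$, where $t$ has mean zero, variance one, a log-concave density $\rho$ and distribution function $F$. Put $\kappa=\min(F,1-F)/\rho$. Along $I$, write $s=s_0+ts_1$ and $U=U_0+tU_1$.

We first bound these coefficients, viewed as functions of the random needle. We have $|U_1|^2=v^TGv\le\lambda\,v^T\Sigma^{-1}v=\lambda\var_I(u)$. Also $U_0=E_IU$, $s_0=E_Is$ and $s_1^2=\var_I(s)$. Jensen's inequality, with (F4) for $u$ and (F1) for $U$ and $s-1$, gives for all $l\ge2$
\begin{equation}\label{coef}
\|U_1\|_l\le Cl\sqrt\lambda,\qquad\|U_0\|_l\le Cl\sqrt\Lambda,\qquad\|s_0-1\|_l+\|s_1\|_l\le Cl\varepsilon .
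\end{equation}

Let $d\ge\sqrt n$ be the distance from the origin of $\R^{p+1}$ to the line $t\mapsto\Theta(t)$. The component of $(0,v)$ orthogonal to $\Theta$ has length $|v|d/|\Theta|$, and $|\Theta|\ge(d+R|s|)/2$. By \eqref{homog},
\[
\kappa\left|\frac{dh}{dt}\right|\le\Psi\,\Gamma(h)^{1/2},\qquad\text{where }\ \Psi=\frac{2\kappa|v|d}{d+R|s|}.
\]
Let $h_0$ be the value of $h$ at the median of $t$. Fubini's theorem gives
\[
E_I|h-h_0|^q\le q\,E_I\left[|h-h_0|^{q-1}\kappa\,|dh/dt|\right].
\]
By H\"older's inequality and $E_Ih=0$, we get $\|h\|_{L^q(I)}\le4\|\kappa\,dh/dt\|_{L^q(I)}$. Averaging $q$th powers over $I$ and using H\"older's inequality again,
\[
\|h\|_q\le4\|\Psi\|_k\,\cE(h)^{1/2}.
\]

It remains to bound $\|\Psi\|_k$. Proposition~\ref{oned}, with $x=Rs$ and $d\ge1$, gives
\[
\|\Psi\|_{L^k(I)}\le Ck\left(1+\|(Rs)_-\|_{L^{2k}(I)}\right)J,\qquad J=\frac{|v|d}{d+R(s_0^2+s_1^2)^{1/2}} .
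\]
Here $|v|\le|U_1|+R|s_1|$. If $s_1\ne0$, the line contains the point $U_0-s_0U_1/s_1$, so in all cases $|s_1|d\le|s_1U_0-s_0U_1|$. Considering $s_0\ge1/2$ and $s_0<1/2$ separately shows that $|s_1|/(s_0^2+s_1^2)^{1/2}\le2|s_1|+2|s_0-1|$. Therefore
\[
J\le2|U_1|+2|U_0|\left(|s_1|+|s_0-1|\right),
\]
and $\|J\|_{2k}\le Ck^2\sqrt\tau$ by \eqref{coef}. With \eqref{neg} and the Cauchy--Schwarz inequality, $\|\Psi\|_k\le Ck^{7/2}\sqrt\tau$. This proves \eqref{nash}.

\emph{Step 3: the upper bounds.} Let $|f|\le1$, $Ef=0$ and $a_j=\|\Kt^jf\|_2^2$. The function $h=\Kt^{j+1}f$ is smooth, and $\cE(h)\le5(a_j-a_{j+1})$ by \eqref{smooth}. Since $|h|\le1$, we have $a_{j+1}\le\|h\|_q^q$. So \eqref{nash} gives
\[
a_{j+1}^{1+2/k}\le Ck^7\tau\,(a_j-a_{j+1}).
\]
As long as $a_{j+1}\ge e^{-k}$, this implies $a_j\ge(1+c/(k^7\tau))a_{j+1}$. Hence $a_j\le e^{-k}$ for $j\ge Ck^8\tau$. Since $k\ge2$ is arbitrary,
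\[
\|\Kt^jf\|_2\le b_j:=C\exp\left(-c(j/\tau)^{1/8}\right).
\]
Centered indicators give $\|\nu\Kt^j-\pi\|_{TV}\le Bb_j$, which proves the bounds on mixing. If $Ef=0$ and $\|f\|_4=1$, splitting $f$ at height $A=b_j^{-1/2}$ gives $\|\Kt^jf\|_2\le2Ab_j+1/A=3b_j^{1/2}$. Summing over $j$ gives $\sigma_f^2\le C\tau$.

\emph{Step 4: the lower bound.} We define two functions $N,\xi$ of $\Theta$, positively homogeneous of degree one. Let $C_0$ be a large universal constant.

\emph{Case I: $\varepsilon^2\Lambda\le C_0\lambda$.} Let $N=\xi=u\cdot U/\sqrt\lambda$, where $u$ is a top unit eigenvector of $\cov U$.

\emph{Case II: $\varepsilon^2\Lambda>C_0\lambda$.} Let $\xi=|U|/E|U|$ and $N=(s-\xi)/\varepsilon$. By (F1), $E|U|\ge c\sqrt\Lambda$. By (F4), $\|\xi-1\|_4\le C(\lambda/\Lambda)^{1/2}\le\varepsilon/2$.

In both cases $EN=0$, $\|N\|_2\ge1/2$, $\|N\|_4\le C$ and $\|\xi\|_2\le C$. By \eqref{sizes}, the functions $s,\xi,N$ are $C\tau^{-1/2}$-Lipschitz on $\R^{p+1}$. Furthermore,
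\begin{equation}\label{small}
P(|s|\le a,\ |\xi|\le a)\le Ca^2,\qquad a>0 .
\end{equation}
In Case I this is Proposition~\ref{twod}. In Case II, let $U^{(j)}$ be the coordinates of $U$ in an eigenbasis of $\cov U$, and let $x=\Lambda^{-1/2}\sum_j\pm U^{(j)}$ with independent uniform signs. For each choice of signs, $x$ has mean zero and variance one. For each $U$, we have $|x|\le2|U|/\sqrt\Lambda\le2\xi$ with probability at least $3/4$. So \eqref{small} follows by applying Proposition~\ref{twod} to $(s,x)$ and averaging over the signs.

Put $\zeta^2=\min(1,n/\tau)$, $D=(s^2+\xi^2+\zeta^2)^{1/2}$ and $h=\clip(N/D)$. By (F1), each of the events $\{N\ge c\}$ and $\{N\le-c\}$ has probability at least $c$. Since $ED^2\le C$, Markov's inequality gives $\var h\ge c$.

The homogeneous extension of $h$ is obtained by replacing $\zeta$ with $\zeta\Theta_0/\sqrt n$, where $\Theta_0$ is the first coordinate of $\Theta$. Its gradient vanishes where $|N|>D$. So \eqref{homog} gives, almost everywhere,
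\[
\Gamma(h)\le\frac{C}{\tau D^2}+\frac{C\zeta^4}{nD^4}.
\]
By \eqref{small}, $ED^{-2}\le C\log(e/\zeta)$ and $ED^{-4}\le C\zeta^{-2}$. Thus $\cE(h)\le C\log(e+\tau/n)/\tau$, and \eqref{form} and \eqref{slow} complete the proof.
\end{proof}

\begin{remark}\label{one}
Since $G$ is a rank-one perturbation of $I$, interlacing shows that $\tau$ is at least the second largest eigenvalue of $\Sigma$. So parameter expansion removes at most one slow direction.
\end{remark}

\begin{remark}
The spectral gap is sensitive to sets of very small probability, and we do not claim that $\trel(\Kt)\le C\tau$ in general. Controlling needle lengths through the guiding function is an idea from Klartag's approach \cite{Kl} to a theorem of E.~Milman \cite{Mi}. Here it is applied to an energy other than the one that defines the needles.
\end{remark}

\section{Convergence rates for Gaussian designs}\label{gauss}

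Suppose now that the $x_i$ are independent $N_p(0,\Omega)$ vectors, with $\Omega$ positive definite, and that the responses follow the probit model with coefficient $\beta^*$. The signal strength is $\gamma=\max\{1,(\beta^{*T}\Omega\beta^*)^{1/2}\}$. All of $n,p,\gamma$ may be large.

\begin{theorem}\label{thm3}
Let $n\ge Cp\gamma$. With probability at least $1-Ce^{-cn/\gamma}$, the following hold for every $Q$ with $0\preceq Q\preceq n\gamma^{-3}\Omega$, including the flat prior.
\begin{enumerate}
\item[(A)] The posterior is proper. Both $\trel(K)$ and $\tmix(K)$ lie in $[c\gamma^3,C\gamma^3]$, and both $\trel(\Kt)$ and $\tmix(\Kt)$ lie in $[c\gamma,C\gamma]$.
\item[(B)] If $d\nu/d\pi\le e^{3n}$ and $0<\delta<1$, then $\|\nu\Kt^j-\pi\|_{TV}\le\delta$ for all $j\ge C\gamma\log^2(n/\delta)$. This applies to the initial distribution $\beta\sim N(0,S^{-1}/2)$.
\end{enumerate}
\end{theorem}

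\begin{proof}
After a linear change of variables, $\Omega=I$ and $\beta^*=(\gamma_0,0,\dots,0)$ with $\gamma_0\ge0$ and $\gamma=\max(1,\gamma_0)$. Write vectors as $\beta=(\beta_1,\beta')$, and put $m=n/\gamma$. The $w_i$ are independent with density $2\Phi(\gamma_0w_1)\phi_p(w)$, where $\phi_p$ is the standard normal density. With probability at least $1-2e^{-cn}$ we have $nI/2\preceq S\preceq3nI$, and then
\begin{equation}\label{units}
|\nabla_\beta h|^2+(\beta\cdot\nabla_\beta h)^2\le3n\,\Gamma(h).
\end{equation}
The posterior density is proportional to $e^{-V}$, where
\[
V(\beta)=\sum_i\ell(w_i\cdot\beta)+\tfrac12\beta^TQ\beta\ge0,\qquad\ell=-\log\Phi .
\]
Both $\ell$ and $\ell''$ are positive and decreasing, and $\ell''\le1$ (Sampford \cite{Sa}).

\emph{Step 1: curvature.} Consider the interval $[0,1]$ and the intervals $[-1/\gamma,a-1/\gamma]$ with $a=2^j/\gamma\le1$, $j\ge0$. On each of them the density of $w_1$ lies between $c$ and $C$. Let $I$ be one of these intervals, with length $a$. Given $w_1\in I$, for all $\beta'$ and all $v\neq0$, the event
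\begin{equation}\label{event}
w'\cdot\beta'\le-|\beta'|,\qquad|w\cdot v|\ge c\max(a|v_1|,|v'|)
\end{equation}
has probability at least $1/10$. Indeed, the first condition has probability at least $\Phi(-1)>0.15$, and $w\cdot v$ has conditional density at most $C/\max(a|v_1|,|v'|)$.

These events form a class of VC dimension at most $Cp$, and $na\ge m\ge Cp$. A Chernoff bound shows that at least $cna$ observations have $w_{i1}\in I$. Apply the VC uniform law of large numbers to those observations. With probability at least $1-Ce^{-cna}$, every event \eqref{event} then contains at least $cna$ of them. The failure probabilities sum over $I$ to at most $Ce^{-cm}$.

For a given $\beta$, choose $I=[0,1]$ if $\beta_1<0$. Otherwise choose the longest interval of the second kind with $(a-1/\gamma)\beta_1\le1+|\beta'|$. The length $a(\beta)$ of the chosen interval satisfies
\begin{equation}\label{abeta}
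a(\beta)\ge\max\left\{\frac1\gamma,\ \frac{1+|\beta'|}{2(1+|\beta|)}\right\}.
\end{equation}
If $w_1\in I$ and \eqref{event} holds, then $w\cdot\beta\le1$. Hence, for all $\beta$ and $v$, with $a=a(\beta)$,
\begin{equation}\label{curv}
V(\beta)\ge cna,\qquad v^T\nabla^2V(\beta)v\ge cna\,(a^2v_1^2+|v'|^2).
\end{equation}
In particular, the posterior is proper.

Let $|v|_\beta^2=v^T(I+\beta\beta^T)^{-1}v$. The first coordinate vector has squared norm $(1+|\beta'|^2)/(1+|\beta|^2)\le8a^2$, and $|v|_\beta\le|v|$ for all $v$. So \eqref{curv} implies
\begin{equation}\label{hyp}
v^T\nabla^2V(\beta)v\ge cn\,a(\beta)|v|_\beta^2\ge\frac{cn}{\gamma}|v|_\beta^2,\qquad\nabla^2V\succeq\frac{cn}{\gamma^3}I .
\end{equation}
Apply the Brascamp--Lieb inequality $\var h\le E[\nabla_\beta h^T(\nabla^2V)^{-1}\nabla_\beta h]$ \cite{BL}. With \eqref{units} and Theorem~\ref{thm1}, it gives $\trel(\Kt)\le C\gamma$. With \eqref{prox}, it gives $\trel(K)\le C\gamma^3$.

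\emph{Step 2: location of the posterior.} For fixed $A\ge1$, let $B_A=\{\gamma/A\le\beta_1\le A\gamma,\ |\beta'|\le A\}$. We claim that, with probability at least $1-2e^{-m}$,
\begin{equation}\label{Vup}
V\le C_Am\quad\text{on }B_A .
\end{equation}
The prior term is at most $A^2m$ on $B_A$. This set lies in the convex hull of at most $2\cdot5^p$ points of $B_{2A}$. For such a point $b$, write $w\cdot b=(b_1/\gamma)\xi+|b'|\xi'$. Here $\xi=\gamma w_1$ has density at most $\gamma^{-1}e^{-\xi_-^2/2}$, and $\xi'$ is an independent standard normal. Use the bounds $\ell(x)\le C(1+x_-^2)e^{-x_+}$ and $e^{u\ell}-1\le u\ell e^{u\ell}$, and integrate separately over $\xi>0$ and $\xi<0$. For a small $u=u_A>0$ this gives $Ee^{u\ell(w\cdot b)}\le1+C_A/\gamma$. By Markov's inequality, $\sum_i\ell(w_i\cdot b)\le C_Am$ except with probability $e^{-2m}$. A union bound and convexity prove \eqref{Vup}.

Let $\hat\beta$ minimize $V$, and put $|v|_*^2=v_1^2/\gamma^2+|v'|^2$. By \eqref{curv}, $V(\beta)\ge cm|\beta-\hat\beta|_*^2$. The point $b^*=(\gamma,0)$ has $V(b^*)\le Cm$ by \eqref{Vup}. Hence
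\begin{equation}\label{loc}
|\beta-b^*|_*^2\le C\,(1+V(\beta)/m).
\end{equation}
Convexity and integration by parts give $EV\le V(\hat\beta)+p\le Cm$. Therefore $E|\beta|^2\le C\gamma^2$ and $R^2\le Cn\gamma^2$.

\emph{Step 3: the lower bounds.} These are trivial for bounded $\gamma$, so let $\gamma$ be large. The set $L=\{V\le2EV\}$ has posterior probability at least $1/2$. On $L$, \eqref{loc} gives $|\beta_1|\le C\gamma$ and $|\beta'|\le C$, while \eqref{curv} gives $a(\beta)\le C/\gamma<1$. The last bound forces $\beta_1\ge0$, and then $\beta_1\ge c\gamma$ by \eqref{abeta}. Thus $L\subset B_A$ for a universal $A$.

Let $v=(\gamma/(2A),0)$ and $\Delta(t)=V(\beta+tv)+V(\beta-tv)-2V(\beta)$. By \eqref{Vup} for $B_{2A}$, we have $\Delta(1)\le Cm$ on $L$. Since $\ell''$ is decreasing, $\ell''(\eta\pm tx)\le\ell''(\eta-x)$ for $x\ge0$ and $0\le t\le1$. Taylor's formula, applied to each term of $V$, therefore gives $\Delta(t)\le2t^2\Delta(1)$. With $t=m^{-1/2}$,
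\[
\int\sqrt{\pi(\beta+tv)\pi(\beta-tv)}\,d\beta\ge\int_L\pi(\beta)e^{-\Delta(t)/2}\,d\beta\ge c .
\]
Split the left side at $\beta_1=E\beta_1$. The Cauchy--Schwarz and Chebyshev inequalities bound it by $2(\var\beta_1)^{1/2}/(tv_1)$. So $\var\beta_1\ge c\gamma^3/n$ and $\lmax(\Sigma)\ge c\gamma^3$. The two lower bounds in Corollary~\ref{cor1}, together with $\tmix\le C\trel$, finish the proof of (A).

\emph{Step 4: the cold start.} Let $\varphi_0=(1+d\nu/d\pi)/2$ and $\varphi_j=\Kt^j\varphi_0$. These densities take values in $[1/2,e^{3n}]$, so $H_j=E[\varphi_j\log\varphi_j]\le3n$. Fix $j$, and put $f=T^*\varphi_j$ and $\varphi=Tf=\varphi_{j+1}$. Let $k(\theta)$ be the relative entropy of $(f/\varphi)\,\pi(z\mid\theta)$ with respect to $\pi(z\mid\theta)$. Then $k\le4n$, and
\[
E[\varphi k]=E[f\log f]-H_{j+1}\le H_j-H_{j+1}.
\]

The vector $\nabla\log\varphi$ is the difference of the means of $W^Tz$ under these two laws. By \eqref{radial}, $-\theta\cdot\nabla\log\varphi$ is the difference of the means of $|z-W\theta|^2$. Under $\pi(z\mid\theta)$, the vector $z$ is subgaussian with constant one, because its exponential tilts are again truncated normals. The Donsker--Varadhan inequality gives $|\nabla\log\varphi|^2\le2k$. Combined with (F3) at $t=\pm(k/16n)^{1/2}$, it also gives $|\theta\cdot\nabla\log\varphi|\le C\sqrt{nk}$. Thus
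\begin{equation}\label{entsm}
\Gamma(\log\varphi)\le Ck\le Cn .
\end{equation}

We next use the transport argument of Cordero-Erausquin \cite{CE}. Let $(\beta,b)$ be the optimal coupling of $\varphi\pi$ and $\pi$ for the quadratic cost. Both laws have finite second moments and finite Fisher information. The above-tangent inequality for the entropy \cite[Sections 10.1.1 and 10.4]{AGS} gives
\[
H_{j+1}\le E\left[\nabla_\beta\log\varphi(\beta)\cdot(\beta-b)-D(b,\beta)\right],
\]
where $D(b,\beta)=V(b)-V(\beta)-\nabla V(\beta)\cdot(b-\beta)$.

Put $v=b-\beta$. The product $(1+|\beta+tv|^2)\,|v|_{\beta+tv}^2$ does not depend on $t$. For $0\le t\le\min\{1/2,(1+|\beta|)/|b|\}$ we have $|\beta+tv|\le2(1+|\beta|)$. For these $t$, it follows that $|v|_{\beta+tv}\ge c|v|_\beta$ and $a(\beta+tv)\ge c\max\{1/\gamma,1/(1+|\beta|)\}$. Taylor's formula and \eqref{hyp} now give
\[
D(b,\beta)\ge\frac{cn\,|v|_\beta^2}{\gamma+|b|}.
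\]
Completing the square and using \eqref{units}, we obtain $H_{j+1}\le CE[(\gamma+|b|)\,\Gamma(\log\varphi)(\beta)]$.

By Step 2 and (F1), $E(|b|-A\gamma)_+\le C\gamma e^{-cA}$ for $A\ge1$. So \eqref{entsm} yields
\[
H_{j+1}\le CA\gamma\,(H_j-H_{j+1})+Cn\gamma e^{-cA}.
\]
Take $A=C\log(n/\delta)$, so that the last term is at most $\delta^2/4$. While $H_{j+1}\ge\delta^2/2$, we have $H_j\ge(1+c/(A\gamma))H_{j+1}$. Hence $H_j\le\delta^2/2$ for $j\ge C\gamma\log^2(n/\delta)$. Pinsker's inequality then gives $\|\nu\Kt^j-\pi\|_{TV}=2\|\varphi_j\pi-\pi\|_{TV}\le\delta$.

Finally, regard $V$ as a function of $\theta$. Then $V(0)=n\log2$, $|\nabla V(0)|^2\le n$ and $\nabla^2V\preceq I$, so $V\le2n+|\theta|^2$. Also $\int e^{-V}d\theta\le(C\gamma^3)^{p/2}\le e^n$ by \eqref{hyp}. Therefore $\theta\sim N(0,I/2)$ has density at most $e^{3n}$ with respect to $\pi$.
\end{proof}

\begin{remark}
The scales $n/\gamma^3$ and $n/\gamma$ for the information about the length and the direction of $\beta$ are known from work on the logistic maximum likelihood estimator (Kuchelmeister and van de Geer \cite{KvdG}; Chardon, Lerasle and Mourtada \cite{CLM}). For the logit link, \cite{CLM} shows that $p\gamma$ is the order of the sample size at which the data stop being separable.
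\end{remark}

\section{Illustration}\label{ill}

The first two examples show where parameter expansion fails. The last two show that neither the logarithm nor the term $\varepsilon^2\Lambda$ can be dropped from Theorem~\ref{thm2}.

\paragraph{Rare events.} Take an intercept-only model with $k$ successes, $1\le k<n$, and any $Q\ge0$. The posterior mode lies between $0$ and $\Phi^{-1}(k/n)$, and the negative log-posterior has second derivative at least $\ell''(0)$. Hence $|E\beta|\le C\sqrt{\log n}$. For $Q\le n$, Corollary~\ref{cor1} shows that the gain is at most $C\log n$. So the polynomial slowdown found in \cite{JSPD} persists for the Haar PX-DA chain.

\paragraph{Separable data.} Suppose that $\operatorname{rank}X\ge2$ and that some $\beta$ has $w_i\cdot\beta>0$ for all $i$. The second condition always holds when $\operatorname{rank}X=n$. Fix the data, and let $Q=Q_0/v$ with $Q_0$ positive definite and $v\to\infty$. By dominated convergence, $\beta/\sqrt v$ converges, with its moments, to a normal law restricted to an open cone. So the two largest eigenvalues of $\Sigma$ have order $v$. By Corollary~\ref{cor1} and Remark~\ref{one}, $\tmix(K)$ has order $v$, and $\tmix(\Kt)$ has order at least $v/\log v$.

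\paragraph{The logarithm is needed.} Let $X=I_2$, $y=(1,1)$ and $Q=I_2/v$ with $v$ large, so that $\tau$ has order $v$. The polar angle $\psi$ of $z$ is uniform on $[0,\pi/2]$. Let $z,z'$ be conditionally independent given $\theta$. Their joint density is at least $c/v$ when both lie in the quadrant, $|z|\le\sqrt v$ and $|z-z'|\le2$. Restricting to radii in $[2^{j-1},2^j]$ that differ by at most one, we get
\[
E\var(f(\psi)\mid\theta)\ge\frac cv\sum_{2\le2^j\le\sqrt v}8^j\iint_{|\psi-\psi'|\le2^{-j}}(f(\psi)-f(\psi'))^2\,d\psi\,d\psi' .
\]
Chaining over intervals of length of order $2^{-j}$ shows that each summand is at least $c\var f$. Hence $\trel(\Kt)\le Cv/\log v$, and the lower bound of Theorem~\ref{thm2} is attained. The upper bound is attained whenever $\tau\le n$.

\paragraph{The second term is needed.} Let $p=n\ge2$, $X=I$, all $y_i=1$, and $Q^{-1}=nI+v\mathbf 1\mathbf 1^T$. This is a random-intercept model with a vague prior on the grand mean. As $v\to\infty$, the rescaled component of $\theta$ along $\mathbf 1$ becomes half-normal, and the orthogonal component becomes $N(0,(n+1)I)$. By symmetry, $\mu$ is parallel to $\mathbf 1$, which is an eigenvector of $\Sigma$. Thus $\varepsilon^2\to\pi/2-1$, $\lambda\to n+1$, and $\Lambda$ has order $n^2$. For large $v$ the mixing time is therefore at least $cn^2/\log n$, although $\lambda$ has order $n$.

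\appendix
\section{Technical Results}\label{app}

We use the following known facts. For (F1) and general background, see \cite{KL}.

\begin{itemize}
\item[(F1)] A log-concave vector $\xi$ satisfies $\|\xi\|_k\le CkE|\xi|$ for $k\ge1$, so $|\xi|$ has exponential tails on the scale $E|\xi|$. If $\xi$ is a nonnegative scalar, then $E\xi^2\le2(E\xi)^2$. An isotropic log-concave density on $\R^2$ is at most $Ce^{-c|x|}$. Also, by the H\"older and Paley--Zygmund inequalities, any variable with $EN=0$, $\|N\|_2\ge1/2$ and $\|N\|_4\le C$ has $P(N\ge c)\ge c$ and $P(N\le-c)\ge c$.

\item[(F2)] (\cite{Bo,Fr}) Let $\rho$ be a log-concave density on $\R$, with mean zero, variance $\sigma^2$ and distribution function $F$. Then $F$ is log-concave, $\sup\rho\le e\rho(0)$, $\min(F,1-F)\le\sqrt3\,\sigma\rho$, and $\var h\le12\sigma^2E(h')^2$.

\item[(F3)] (\cite{FMW}) Let $\xi$ have a log-concave density $\rho$ on $\R^n$, and let $Z=-\log\rho(\xi)$. Then $\var Z\le n$, and $\log Ee^{t(Z-EZ)}\le-n(t+\log(1-t))\le nt^2$ for $|t|\le1/2$.

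\item[(F4)] (The KLS bound: Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, building on a criterion of Song and Zhang; see also \cite{BK}.) A log-concave vector $\xi$ satisfies $\var h(\xi)\le C\lmax(\cov\xi)E|\nabla h(\xi)|^2$. Consequently $\|u(\xi)-Eu(\xi)\|_k\le Ck\lmax(\cov\xi)^{1/2}$ for $1$-Lipschitz $u$. These sources are recent preprints. Using Klartag's earlier bound \cite{Kl2} instead costs a factor $\log(ep)$ in Corollary~\ref{cor1} and Theorem~\ref{thm2}.

\item[(F5)] (Klartag \cite[Theorems 1.2 and 1.5]{Kl}; trivial in dimension one.) Let $\pi$ have a smooth positive log-concave density on a Euclidean space, and let $h$ be bounded with $Eh=0$. Then $\pi$ is a mixture of probability measures $\pi_I$ with $E_Ih=0$, each of which is a point mass or a log-concave law on an interval $I$ of a line. Moreover, there is a $1$-Lipschitz function $u$ that is an isometry on almost every $I$.
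\end{itemize}

\begin{prop}\label{oned}
Let $t$ have mean zero, variance one and a log-concave density $\rho$, and let $\kappa=\min(F,1-F)/\rho$. For every affine function $x$ of $t$, every $d>0$ and every $k\ge2$,
\[
\left\|\frac{\kappa}{d+|x|}\right\|_k\le Ck\,\frac{1+\|x_-\|_{2k}/d}{d+\|x\|_2}.
\]
\end{prop}

\begin{proof}
By (F2), $\kappa\le\sqrt3$. This proves the claim if $\|x\|_2\le C_1(d+\|x_-\|_{2k})$, where $C_1$ is a large constant. Otherwise, $\|x\|_2\le C(Ex+2Ex_-)$ gives $Ex\ge c\|x\|_2$. After scaling $(x,d)$ and reflecting $t$, we may assume that $x=2+Lt$ with $L\ge0$, and then $d+\|x\|_2\le C$. On $\{x\ge1\}$ the function on the left is at most $\sqrt3$. So we may assume $L>0$ and work on $\{x<1\}$, where $t<0$. By (F1),
\begin{equation}\label{tail}
P(x<1)^{1/k}\le P(x<1)^{1/(2k)}\le CkL .
\end{equation}

Log-concavity and (F2) give $\rho(t')\le e\rho(t)$ for $t'\le t\le0$. Let $t_0=-2/L$, $q=F(t_0)$ and $\kappa_0=q/\rho(t_0)$, with $\kappa_0=0$ if $q=0$. Since $F/\rho$ is nondecreasing, $\kappa\le\kappa_0$ for $t\le t_0$. For $t_0<t<0$ we have $F(t)\le e\rho(t)(\kappa_0+t-t_0)$. Thus $\kappa\le e(\kappa_0+x_+/L)$ on $\{x<1\}$, and there
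\[
\frac{\kappa}{d+|x|}\le\frac{2e}{L}\mathbf 1\{x<1\}+\frac{2e\kappa_0}{d}\mathbf 1\{t\le t_0+\kappa_0\}.
\]
The first term has $L^k$ norm at most $Ck$ by \eqref{tail}.

Concavity of $\log F$ gives $F(t_0+\kappa_0)\le eq$, so the second term has norm at most $C\kappa_0q^{1/k}/d$. Also $F(t_0-\kappa_0/(2e))\ge q/2$, which gives $\|x_-\|_{2k}\ge cL\kappa_0q^{1/(2k)}$. Since $q^{1/(2k)}\le CkL$ by \eqref{tail}, we conclude that $\kappa_0q^{1/k}\le Ck\|x_-\|_{2k}$.
\end{proof}

\begin{prop}\label{twod}
Let $(s,x)$ be log-concave, possibly degenerate, with $Es=1$, $\var s\le2$, $Ex=0$ and $\var x=1$. Then $P(|s|\le a,|x|\le a)\le Ca^2$ for all $a>0$.
\end{prop}

\begin{proof}
We may assume $a\le1/5$. Let $b=\cov(s,x)$, so that $|b|\le\sqrt2$, and let $\sigma^2$ be the variance of $s-1-bx$. On the event in question, $|s-1-bx|\ge1/2$. So the event is null if $\sigma=0$. Otherwise put $x'=(s-1-bx)/\sigma$, which makes $(x,x')$ isotropic. In these coordinates the event has area $4a^2/\sigma$, and on it the density is at most $Ce^{-c/\sigma}$ by (F1). The claim follows because $\sigma^{-1}e^{-c/\sigma}$ is bounded.
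\end{proof}

\end{document}
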